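# The initial value problem of Finsler gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the variational Finsler gravity equation coupled to a kinetic gas, without any ansatz or symmetry assumption. We prove that the equation does not determine the light cones. For spatially analytic data, the evolution of the cones can be prescribed freely. Once it is prescribed, there is a unique local solution, and the Cauchy data are subject to no constraint equations. The solutions are nondegenerate and of class $C^\alpha$ up to the light cone for every $\alpha<2+\sqrt{3/2}$, and this exponent is sharp. In particular, Minkowski spacetime has non-flat vacuum continuations to the future, and Birkhoff's theorem fails. If smoothness at the light cone is required, the problem becomes overdetermined: for Lorentzian Cauchy data, the gas must satisfy infinitely many conditions at every point.

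## I. Introduction

Finsler geometry measures curves with a function of position and velocity that is homogeneous, but not necessarily quadratic, in the velocity. In Lorentzian signature it describes spacetimes whose clocks and light cones need not come from a metric [1, 2]. One function $L(x,\dot x)$ on the timelike vectors replaces the ten metric components.

A field equation for $L$ was proposed by Rutz [3]. Pfeifer and Wohlfarth [4] derived one from an action; see [5] for positive definite metrics. Hohmann, Pfeifer and Voicu placed this action on the positive projective tangent bundle, coupled it to a kinetic gas, and developed the general variational framework [6–8]. The resulting scalar equation is meant to replace the Einstein equations in the Einstein–Vlasov system. It is expected to determine the whole geometry, including the causal structure [9].

Whether it does so is a question about its initial value problem. This problem was raised in the conclusion of [6] and, to our knowledge, has remained open. The known solutions rest on special forms of $L$; see [9–11]. Birkhoff's theorem holds for Ricci-flat Berwald spacetimes [12], while spherically symmetric Berwald solutions that are not Ricci-flat were found in [13]. The linearized Ricci scalar has been related to higher spin fields [14]. Closest to our method are [15, 16], where regularity at the light cone is used to reduce the vacuum equation to Ricci-flatness when its Landsberg terms vanish.

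The mathematical difficulty is that the second time derivative of $L$ enters through a fourth order operator in the velocities. This operator acts on a noncompact space, whose boundary, the light cone, is itself unknown.

The goal of this article is to solve the initial value problem for the full equation and to find out what it predicts. The answer depends on the regularity of $L$ at the light cone, with threshold
$$\alpha_*=2+\sqrt{3/2}\approx 3.22 .$$

- Below $\alpha_*$, the light cones are free data. For prescribed cones and unconstrained, spatially analytic Cauchy data, there is exactly one local solution (Theorem 9). Thus the field equation alone is not deterministic.
- Above $\alpha_*$, this existence theorem is false (Theorem 12).
- For solutions smooth at the cone, Lorentzian Cauchy data force infinitely many conditions on the gas at each point. An analytic vacuum solution of this kind with Einstein data is an Einstein solution (Theorem 14).

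The existence theorem is of Cauchy–Kovalevskaya type in the spatial variables. We do not prove existence for general smooth data. The failure of uniqueness and the obstructions to existence are not limited to the analytic category.

We proceed as follows. Section II recalls the field equation and describes a Finsler spacetime by its mass shell. Section III brings the action into a form with a definite kinetic term. Section IV analyzes the equation at the light cone and inverts its kinetic operator. Section V constructs the solutions, and Section VI treats the regularity above the threshold. The version of the Cauchy–Kovalevskaya theorem that we need is stated in Appendix A, and one explicit computation is given in Appendix B.

## II. Finsler spacetimes and their mass shells

### A. The field equation

**Definition 1** ([2, 8]). A *Finsler spacetime* is a four-manifold $M$ with a conic subbundle $\mathcal T\subset TM\setminus 0$ with connected fibers and a smooth, positively 2-homogeneous function $L:\mathcal T\to(0,\infty)$. We require that $g_{ab}=\frac12L_{\cdot a\cdot b}$ have signature $(+,-,-,-)$ and that $L$ extend continuously by zero to $\partial\mathcal T$. We call $L$ *proper* if it extends smoothly to $\partial \mathcal T\setminus0$, with $g$ nondegenerate there.

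Dots denote derivatives in $\dot x$, and $F=\sqrt L$. Let $\mathrm{Ric}$ be the trace of the Jacobi operator; in the notation of [8], $\mathrm{Ric}=-LR_0$. Let $P_a$ be the trace of the Landsberg tensor. A bar denotes the horizontal Chern derivative, and the index $0$ denotes contraction with $\dot x$. Put
$$\mathsf E=g^{ab}\mathrm{Ric}_{\cdot a\cdot b}-6\,\frac{\mathrm{Ric}}{L}+2g^{ab}\big(P_{a|b}-P_aP_b+P_{a|0\cdot b}\big).$$
The equations of Finsler gravity with a collisionless gas are [7, 8]
$$\mathsf E=\kappa\varphi,\qquad \varphi_{|0}=0. \tag{1}$$
Here $\varphi$ is the distribution function on the observer space $\{L=1\}$, and $\kappa\ne0$ is a constant.

We use three properties of $\mathsf E$. First, if $d\Sigma^+$ is the contact volume form of the Hilbert form, then for compactly supported variations
$$\delta\int\frac{\mathrm{Ric}}{L}\,d\Sigma^+=\int \mathsf E\,\frac{\delta F}{F}\,d\Sigma^+ . \tag{2}$$
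This is proved in [5, 6]; the normalization is that of [17]. Second, $L\mathsf E$ is smooth up to the light cone if $L$ is proper. Third, for a Lorentzian metric, $\mathsf E=2\,\mathrm{Scal}-6\,\mathrm{Ric}/L$, which vanishes identically exactly when the metric is Ricci-flat.

### B. The mass shell and its compactification

We use coordinates $(t,x)\in\mathbb R\times\Omega$, with $\Omega\subset\mathbb R^3$ open, in which $dt>0$ on $\overline{\mathcal T}\setminus0$. If $L$ is proper, then $v\mapsto F(t,x;1,v)$ is strictly concave on a bounded convex domain, and its gradient blows up at the boundary. Hence
$$H(t,x,p)=\sup_v\big(F(t,x;1,v)+p\cdot v\big)$$
is smooth for $p\in\mathbb R^3$, and it determines $L$. The graph of $H$ is the mass shell. We set
$$N=H-p\cdot H_p=F(t,x;1,H_p),\qquad G=N^{-1}H_{p_ip_j}\,dp_i\,dp_j .$$
Thus $N>0$, and $G$ is a Riemannian metric on momentum space. The Hilbert form is $H\,dt-p\cdot dx$, so $d\Sigma^+=N\,dt\,dx\,dp$. The geodesics, parametrized by $t$, are the integral curves of
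$$X=\partial_t+H_p\cdot\partial_x+Y,\qquad Y=-H_x\cdot\partial_p .$$
Their proper time satisfies $d\tau=N\,dt$. The Liouville equation in (1) reads $X\varphi=0$.

Introduce
$$z=(1+|p|^2)^{-1/2},\qquad q=zp,\qquad a=zH .$$
Then $z^2=1-|q|^2$. Momentum space is the interior of the closed unit ball $\mathbb B$, with coordinate $q$. It is also the interior of the closed hemisphere
$$\overline P=\{(q,z):|q|^2+z^2=1,\ z\ge0\}.$$
Functions on $\mathbb B$ correspond to functions on $\overline P$ that are even in $z$. We write $\theta=p/|p|$.

For Minkowski spacetime, $a=1$, $N=z$, and $G$ is the hyperbolic metric $G_0$, with connection $\nabla$ and volume $d\mathrm{vol}=z\,dp$. The vector fields
$$K_i=z^{-1}\partial_{p_i},\qquad V=p\cdot\partial_p,\qquad e_i=\partial_{p_i}+\frac{q_i}{1+z}V$$
are analytic on $\overline P$. The boosts $K_i$ span the vector fields tangent to the boundary, and $K_iz=-q_iz$. The $e_i$ form a $G_0$-orthonormal frame and span the vector fields that vanish on the boundary. Following [18], we call these *b-fields* and *0-fields*, respectively. The bracket of a b-field and a 0-field is a 0-field. We shall use the identities
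$$G(V,\cdot)=-d\log N,\qquad f_{pp}=\nabla^2f-(Vf)G_0,\qquad N/z=a-q\cdot a_q . \tag{3}$$

Call $a$ *nondegenerate* if $N/z$ is bounded above and below by positive constants and $G$ is uniformly equivalent to $G_0$.

**Proposition 2.** *The function $L$ is proper if and only if $a$ is smooth on $\mathbb B$ and nondegenerate. If $a$ is nondegenerate and of class $C^\alpha$, $\alpha>2$, then $L$ is $C^\alpha$ up to the light cone, and $g$ is nondegenerate there. The light cone is determined by $c=a|_{S^2}$, its dual being the graph of $|p|c(\theta)$.*

*Proof.* The Legendre dual of $L$ satisfies
$$L^*(\mu a(q),-\mu q)=\mu^2(1-|q|^2).$$
If $L$ is proper, the implicit function theorem shows that $a$ is smooth. Differentiating the identity then shows that $a-q\cdot a_q\neq0$ on $S^2$. Conversely, if $a-q\cdot a_q>0$, the map $(\mu,q)\mapsto\mu(a,-q)$ is a local diffeomorphism. The identity then defines $L^*$ with the regularity of $a$, and $dL^*\ne0$ on the boundary.

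The Hessian of $L^*$ is Lorentzian on the boundary exactly when the cone is strongly convex. By (3), at $z=0$ the field $V$ is a $G$-unit vector orthogonal to the angular directions. On these directions, $G$ is a positive multiple of the Hessian of $|p|c(\theta)$. So strong convexity is equivalent to positivity of $G$ at $z=0$. Finally, the Legendre transformation preserves the class $C^\alpha$. ∎

**Definition 3.** We say that $L$ is *$C^\alpha$ at the light cone* if $a$ is nondegenerate and $a$, with all its derivatives in $(t,x)$, lies in $C^\alpha(\mathbb B)$ locally uniformly.

A function of $(t,\xi)$ with values in a Banach space is called *regular* if, locally, it is a $C^\infty$ function of $t$ with values in the bounded holomorphic functions of $\xi$ on a fixed complex neighborhood. No analyticity in time is required.

## III. The action on the mass shell

Define
$$\dot G=(\partial_t+H_{p_i}\partial_{x^i}+\mathfrak L_Y)G,$$
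where $\mathfrak L_Y$ is the Lie derivative on momentum space. The following computation uses the curvature of a Hamiltonian system in the sense of [19].

**Proposition 4.** *The function $\mathsf E$ is the Euler–Lagrange expression, with respect to $H$ and the measure $dt\,dx\,dp$, of*
$$\Lambda=G^{ij}H_{x^ix^j}-\frac{1}{4N}|\dot G|_G^2,\qquad G^{ij}=N^{-1}H_{p_ip_j}. \tag{4}$$

*Proof.* Let $B=(H_{p_ix^j})$ and $C=(H_{x^ix^j})$. As matrices, $\dot G=XG-BG-GB^T$. A prime will denote $d/d\tau=N^{-1}X$. Modulo the tangent of the geodesic, a Jacobi field is a variation at fixed $t$, and it satisfies
$$\delta x'=N^{-1}B\,\delta x+G\,\delta p,\qquad \delta p'=-N^{-1}(C\,\delta x+B^T\delta p).$$
The metric induced by $-g$ on this quotient is $-FF_{vv}=G^{-1}$.

Choose a matrix $S$ along the geodesic with $SS^T=G$. Put $\delta x=S\xi$, $\pi=S^T\delta p$ and $W=S^{-1}(N^{-1}BS-S')$. Then
$$\xi'=W\xi+\pi,\qquad \pi'=-N^{-1}S^TCS\,\xi-W^T\pi,\qquad W+W^T=-N^{-1}S^{-1}\dot GS^{-T}.$$
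Rotating $S$ by the solution of a linear differential equation, we can make $W$ symmetric. Then
$$\xi''+(N^{-1}S^TCS-W'-W^2)\,\xi=0 .$$
There is no first order term. So the orthonormal frame $S$ is parallel, and the matrix in parentheses is the Jacobi operator. Its trace gives, on $\{L=1\}$,
$$N\,\mathrm{Ric}=\Lambda-X(\operatorname{tr}W).$$
The last term is a divergence, since $X$ preserves $dt\,dx\,dp$. Moreover, $\delta F$ at fixed $v$ equals $\delta H$ at fixed $p$. Hence the right side of (2) is $\int\mathsf E\,\delta H\,dt\,dx\,dp$. ∎

**The kinetic operator.** The variation of $G$ under $\delta H=f$ is
$$Tf=N^{-1}f_{pp}-\nu G,\qquad \nu=\frac{f-Vf}{N}.$$
Varying the first identity in (3) gives
$$Tf(V,\cdot)=-d\nu. \tag{5}$$
Define a fourth order operator $\mathsf M=\mathsf M_H$ on momentum space by
$$\int(\mathsf Mf)\,\tilde f\,dp=\int N^{-1}\langle Tf,T\tilde f\rangle_G\,dp \tag{6}$$
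for compactly supported $\tilde f$. Time derivatives enter (4) only through the term $T(\partial_tH)$ of $\dot G$. Therefore
$$\mathsf E=\tfrac12\,\mathsf M\,\partial_t^2H+\text{terms containing only derivatives of order at most one in } t. \tag{7}$$
Note that $T$ annihilates $H$ and the $p_i$. These functions correspond to changes of lapse and shift.

## IV. The field equation at the light cone

Fix a background $H_*=a_*/z$, with $a_*$ nondegenerate and regular for $q\in\mathbb B$. Put
$$H=H_*+zu,\qquad \mathcal E(u)=z^2\,\mathsf E[H],\qquad \mathcal M_u=z^2\,\mathsf M_H\,z .$$
Thus $a=a_*+z^2u$. We write $Z$ for any of the fields $\partial_{x^i},K_i$, and $e^I,Z^J$ for products of these fields. All coefficients below are regular in $(t,x)$ and in the point of $\overline P$.

### A. Structure of the equation

**Lemma 5.** *We have*
$$\mathcal E(u)=\tfrac12\,\mathcal M_u\,\partial_t^2u+\Phi(u).$$
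*Here $\Phi$ is a regular function, near their zero values, of*
$$e^IZ^Ju\quad(|I|\le4,\ |J|\le2),\qquad e^IZ^J\partial_tu\quad(|I|\le4,\ |J|\le1).$$
*Moreover, $\mathcal M_u=\sum_{|I|\le4}m_Ie^I$, where the $m_I$ are regular functions of the $e^{I'}u$ with $|I'|\le4$.*

*Proof.* For the background, $\partial_{p_i}H_*=K_ia_*+q_ia_*$, so $\partial_p^2H_*$ is $z$ times a regular function. Together with (3), this shows that $N/z$, $H_p$ and $G(e_i,e_j)$ are regular functions of the $e^Iu$ with $|I|\le2$. Next,
$$Y=-(\partial_{x^i}a_*+z^2\partial_{x^i}u)K_i,$$
$$\dot G(e_i,e_j)=X\big(G(e_i,e_j)\big)-G([Y,e_i],e_j)-G(e_i,[Y,e_j]).$$
The bracket $[Y,e_i]$ is a 0-field, with coefficients regular in $\partial_xu$ and $e_k\partial_xu$. Consequently
$$z\Lambda=\Psi+z^2G^{ij}\partial_{x^i}\partial_{x^j}u, \tag{8}$$
where $\Psi$ is a regular function of $e^Iu$, $e^I\partial_tu$ and $e^IZu$, with $|I|\le2$.

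By Proposition 4, $\mathcal E$ is the Euler–Lagrange expression of (8) with respect to $u$ and the measure $z^{-1}dt\,dx\,dp$. For this measure, the adjoint of $e_i$ or $Z$ is its negative plus a regular function. Taking adjoints thus adds at most two factors $e$ and one factor $Z$ or $\partial_t$ to the derivatives in $\Psi$. The last term of (8) contributes at most two factors $e$ and two factors $\partial_x$. Commuting $Z$ with $e$ preserves these bounds. The coefficient of $\partial_t^2u$ is given by (7). ∎

Near $z=0$ we use coordinates $(z,\theta)$ and put $D=z\partial_z$. We write $\equiv$ for equality modulo $z$ times a differential operator generated by $\partial_t$ and the $Z$. Then $V\equiv-D$ and $e_i\equiv-\theta_iD$.

The geodesic field of the background satisfies $X_*\equiv X_0+bD$. Here $b=b(t,x,\theta)$, and $X_0$ is the field of null geodesics on the boundary. Solve $X_0\chi=-b$ and put $\varrho=ze^{\chi}$. In the coordinates $(t,x,\theta,\varrho)$ we have $D=\varrho\partial_\varrho$ and $X_*\equiv X_0$.

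**Lemma 6.** *Let*
$$\mathcal I(\sigma)=(\sigma+2)(6-\sigma)\big(\sigma(4-\sigma)+2\big),$$
*with roots $-2$, $2\pm\sqrt6$ and $6$. Then $\mathcal M_0\equiv(z/N)^3\,\mathcal I(D)$. The linearization of $\mathcal E$ at $u=0$ satisfies*
$$\mathcal E'\equiv\tfrac12(z/N)^3\,\mathcal I(D)X_0^2+\mathcal I_1(D)X_0+\mathcal I_2(D), \tag{9}$$
*where $\mathcal I_1,\mathcal I_2$ are polynomials of degree at most four with coefficients depending on $(t,x,\theta)$.*

*Proof.* For $f=zu$ we have $\nu\equiv(z/N)(D+2)u$. By (5), the radial component of $Tf$ is $\equiv D\nu$, and its mixed components are $\equiv0$. On the two angular directions, $Tf\equiv-\nu G$.

By (6),
$$\int(\mathcal M_0u)\,\tilde u\,z^{-1}dp=\int (z/N)\langle T(zu),T(z\tilde u)\rangle_G\,z^{-1}dp .$$
To leading order, $z^{-1}dp=z^{-4}(dz/z)\,d\theta$. So the adjoint of $D$ is $\equiv4-D$, and the first formula follows.

The contributions of $u$ to $H_p$, $Y$ and $[Y,e_i]$ carry a factor $z$, as does the last term of (8). Modulo such terms, (8) depends on $u$ only through $D^ju$ and $X_0D^ju$ with $j\le2$. Since $D$ and $X_0$ commute, $\mathcal E'$ is $\equiv$ a combination of the $D^jX_0^k$ with $j\le4$ and $k\le2$. Lemma 5 identifies the coefficient of $X_0^2$. ∎

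### B. Inverting the kinetic operator

Let $\mathcal W^m$ be the space of functions $u$ such that $u/z$ lies in the $L^2$ Sobolev space of order $m$ of $(\mathbb R^3,G_0)$. In particular,
$$\|u\|^2:=\|u\|_{\mathcal W^0}^2=\int u^2z^{-1}dp .$$
For $m\geq2$, the space $\mathcal W^m$ is a Banach algebra without unit, and regular functions on $\overline P$ act on it by multiplication.

**Lemma 7.** *At every point $(t,x)$, the operator $\mathcal M_0:\mathcal W^{m+4}\to\mathcal W^m$ is an isomorphism for all $m\ge0$.*

*Proof.* Let $u$ be smooth with compact support, and put $f=zu$ and $r=|p|$. By (6) and nondegeneracy, $\langle\mathcal M_0u,u\rangle_{\mathcal W^0}$ is comparable to $\|Tf\|^2$.

We use Hardy's inequality on rays. For a nondecreasing weight $w$,
$$\int_0^\infty k^2w\,dr\le4\int_0^\infty(r\partial_rk)^2w\,dr .$$
It follows by integration by parts from $\int_0^rw\le rw(r)$.

First take $k=\nu$ and $w=r^2/z$. The field $V$ has bounded length, so (5) gives
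$$\|\nu\|\le2\|V\nu\|\le C\|Tf\| .$$
Next take $k=f/r$ and $w=r^4/z^3$; the boundary term at $r=0$ vanishes. Since $V(f/r)=-N\nu/r$, we obtain $\|u\|\le C\|\nu\|$. Finally, (3) gives
$$z^{-1}\nabla^2f=(N/z)(Tf+\nu G)+\big(u-(N/z)\nu\big)G_0 .$$
This bounds the second derivatives of $f$. The first derivatives are bounded by one integration by parts, using $|\nabla z|\le z$. Hence
$$\|u\|_{\mathcal W^2}^2\le C\langle\mathcal M_0u,u\rangle_{\mathcal W^0}.$$

The Lax–Milgram theorem now gives a unique solution in $\mathcal W^2$ for each right side in $\mathcal W^0$. The operator is uniformly elliptic, with principal symbol $(z/N)^3|\cdot|_G^4$, and its coefficients have bounded derivatives with respect to $G_0$. Interior estimates on unit balls give the remaining regularity. ∎

## V. Solutions with prescribed light cones

### A. Existence and uniqueness

The Lorentz group acts on momentum space by isometries of $G_0$. This action extends analytically to $\overline P$, and it is bounded on each $\mathcal W^m$. Let $\mathscr A$ be the class of functions $u(t,x,p)$ such that
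$$U(t,x,\gamma)=\gamma^*u(t,x,\cdot)$$
is a regular $\mathcal W^0$-valued function for Lorentz transformations $\gamma$ near the identity.

The identity $U(\gamma\gamma')=\gamma'^*U(\gamma)$ for real $\gamma'$ persists for complex $\gamma$. It expresses the derivatives $K^IU$ as derivatives in $\gamma$. Since the $e_i$ are combinations of the $K_i$, the function $U$ is regular with values in every $\mathcal W^m$.

Write $u\in\mathcal C^\sigma$ if all derivatives $\partial_t^kZ^Ju$ are $O(z^\sigma)$, locally uniformly in $(t,x)$. Sobolev embedding in the variables $(\log z,\theta)$ shows that $\mathscr A\subset\mathcal C^2$, and that all these derivatives are even $o(z^2)$ for $u\in\mathscr A$. The class $\mathscr A$ contains $z^3$ times any regular function on $\overline P$.

**Definition 8.** *Data* consist of:

1. analytic functions $a_0,a_1$ on $\Omega\times\mathbb B$, with $a_0$ nondegenerate;
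2. a gas distribution $\varphi_0\in z^3\mathscr A$, independent of $t$;
3. a regular function $c(t,x,\theta)$ with $c=a_0$ and $\partial_tc=a_1$ for $t=0$, $|q|=1$.

A solution of (1) *has these data* if $a=a_0$, $\partial_ta=a_1$ and $\varphi=\varphi_0$ at $t=0$, and $a|_{S^2}=c$ at all times. It is *admissible* if $\varphi\in z^3\mathscr A$ and $a=a^\flat+z^2u$, with $a^\flat$ regular on $\mathbb B$ and $u\in\mathscr A$.

Examples of $\varphi_0$ are $z^6$ times an analytic function on $\Omega\times\overline P$, and the Maxwell–Jüttner distribution $e^{-\beta/z}$. No differential equation is imposed on the data.

**Theorem 9.** *For any data, the system (1) has an admissible solution with these data on a neighborhood of $\{0\}\times\Omega$. It is unique as a germ, and its restriction to $t\le0$ depends on $c$ only through $c|_{t\le0}$. The function $L$ is $C^\alpha$ at the light cone for every $\alpha<\alpha_*$. If $\varphi_0\ge0$, then $\varphi\ge0$.*

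*Proof.* It suffices to work near a point $(0,x_0)$, because uniqueness allows us to glue local solutions.

**Step 1: an approximate solution at the cone.** Let $\widehat w$ denote the harmonic extension to $\mathbb B$ of a function $w$ on $S^2$. It is regular if $w$ is, because the spherical harmonic coefficients of $w$ decay exponentially. Set
$$a^{(0)}=a_0+ta_1+\big(c-c|_{t=0}-t\,\partial_tc|_{t=0}\big)^{\wedge}.$$
This function has the required Cauchy data and cones, and it is nondegenerate for small $t$.

For any regular nondegenerate $a$, the function $z^2\mathsf E$ is regular on $\overline P$ by Lemma 5. It is also smooth on $\mathbb B$. Indeed, it equals $(z/N)^2(L\mathsf E)(t,x;1,H_p)$, and $H_p$ is smooth on $\mathbb B$. So its expansion at $z=0$ contains only even powers of $z$.

We remove the powers $z^0,z^2,z^4$ in turn, by setting
$$a^{(j+1)}=a^{(j)}+z^{2j+2}\,\widehat w_j,\qquad j=0,1,2,$$
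with $w_j=\partial_tw_j=0$ at $t=0$.

For $j=0$, restrict the formula of Lemma 5 to $z=0$. The $e_i$ vanish there and the $K_i$ are tangent. So the vanishing of the $z^0$ coefficient is a nonlinear second order equation for $w_0$ in the variables $(t,x,\theta)$. For $j=1,2$, the terms quadratic in the correction are $O(z^{4j})$. The vanishing of the $z^{2j}$ coefficient is then a linear second order equation for $w_j$.

By Lemma 6, the coefficient of $\partial_t^2w_j$ is $\frac12(z/N)^3\mathcal I(2j)$ in all three cases, and
$$\mathcal I(0)=24,\qquad\mathcal I(2)=96,\qquad\mathcal I(4)=24 .$$
Theorem 15, applied in finitely many charts of $S^2$, gives unique regular solutions. From now on the background is $a_*=a^{(3)}$. Then $\mathcal E(0)$ is $z^6$ times a regular function.

**Step 2: the exact solution.** Put $a=a_*+z^2u$ and $\varphi=z^3\psi$. By Lemma 5, the system (1) becomes
$$\begin{aligned}
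\partial_t^2u&=2\,\mathcal M_u^{-1}\big(\kappa z^5\psi-\Phi(u)\big),\\
\partial_t\psi&=-H_{p_i}\partial_{x^i}\psi+zH_{x^i}(K_i-3q_i)\psi ,
\end{aligned} \tag{10}$$
with $u=\partial_tu=0$ and $\psi=z^{-3}\varphi_0$ at $t=0$.

The inverse of $\mathcal M_u$ recovers the four derivatives $e^I$. To handle the derivatives $K_i$, we introduce the Lorentz transformation as an additional variable, in the manner of Angenent's parameter argument [20]. Pull (10) back by $\gamma$, and take as unknowns
$$U(t,x,\gamma)\in\mathcal W^6,\qquad U_1(t,x,\gamma)\in\mathcal W^2,$$
in place of $\gamma^*u$ and $\gamma^*\psi$. Replace each $K_i$ by the corresponding right-invariant field $\tilde K_i$ on the group. This is consistent, since $\gamma^*(K_iu)=\tilde K_i(\gamma^*u)$.

The pulled-back coefficients and frame fields depend analytically on $\gamma$, uniformly on $\overline P$. Since $\Phi(0)\in\mathscr A$ and $\mathcal W^2$ is a Banach algebra, $\Phi$ defines a regular $\mathcal W^2$-valued function of $(t,x,\gamma)$ and of the derivatives of $U$ in these variables. The pulled-back $\mathcal M_u$ is a regular function of $(t,x,\gamma,U)$ with values in the bounded operators $\mathcal W^6\to\mathcal W^2$. By Lemma 7, it is invertible near $(0,x_0,\mathrm{id},0)$.

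We thus have a system in the variables $(t,x,\gamma)$, of second order in $U$ and first order in $U_1$. Theorem 15 gives a unique regular solution.

For real $\gamma'$ near the identity, the pair $(\gamma'^{-1})^*(U,U_1)(t,x,\gamma\gamma')$ solves the same system with the same data, because the $\tilde K_i$ commute with right translations. By uniqueness, $U(\gamma)=\gamma^*U(\mathrm{id})$, and likewise for $U_1$. Hence $u=U(\mathrm{id})$ and $\psi=U_1(\mathrm{id})$ belong to $\mathscr A$ and solve (10).

For small $t$, the function $u$ is small in $\mathcal W^6$, so $a$ is nondegenerate. The sign of $\varphi$ is preserved because $X\varphi=0$.

**Step 3: regularity at the cone.** We work in a neighborhood in which every orbit of $X_0$ meets $\{t=0\}$. We know that $u\in\mathcal C^2$. Suppose $u\in\mathcal C^\sigma$, with $2\le\sigma<2+\sqrt6$.

We have $\mathcal E(0)\in\mathcal C^6$ and $z^2\varphi\in\mathcal C^7$, and the terms of $\mathcal E(u)$ of higher order in $u$ lie in $\mathcal C^{2\sigma}$. Let $w$ be $u$ multiplied by a cutoff in $\varrho$ that equals one near $\varrho=0$. By (9),
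$$\tfrac12(z/N)^3\big|_{z=0}\,\mathcal I(D)X_0^2w+\mathcal I_1(D)X_0w+\mathcal I_2(D)w\in\mathcal C^{\sigma+1}. \tag{11}$$
Regard both sides as functions of $\log\varrho\in\mathbb R$. They vanish for large $\varrho$.

The polynomial $\mathcal I$ has no roots in the strip $2-\sqrt6<\operatorname{Re}\sigma<2+\sqrt6$. So there is a single convolution operator $\mathcal I(D)^{-1}$ that inverts $\mathcal I(D)$ on all the weighted spaces $\varrho^sL^\infty$ with $s$ in this interval. The operators $\mathcal I(D)^{-1}\mathcal I_k(D)$ are bounded on these spaces as well.

Choose $\sigma<\sigma'<\min(\sigma+1,2+\sqrt6)$. Along each orbit of $X_0$, equation (11) becomes a linear ordinary differential equation with zero initial data. It is uniquely solvable both in $\varrho^\sigma L^\infty$ and in $\varrho^\sigma L^\infty\cap\varrho^{\sigma'}L^\infty$, with bounds locally uniform in the orbit. Hence $u=O(z^{\sigma'})$.

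Interpolating with the bounds on all derivatives in $\mathcal C^\sigma$, on cubes of fixed size in $(t,x,\theta,\log z)$, gives $u\in\mathcal C^{\sigma''}$ for every $\sigma''<\sigma'$. Repeating the argument, we obtain $u\in\mathcal C^\sigma$ for all $\sigma<2+\sqrt6$.

Now $z^2$ is a defining function of $\partial\mathbb B$, and $a-a_*=z^2u$. Therefore $a$ and its derivatives in $(t,x)$ are in $C^\alpha(\mathbb B)$ for all
$$\alpha<1+\tfrac12(2+\sqrt6)=\alpha_* .$$

**Step 4: uniqueness.** Let $a=a^\flat+z^2u$ be any admissible solution with the given data. All derivatives of $u$ are $o(z^2)$, so Lemma 5 gives $z^2\mathsf E[a^\flat]=o(z^2)$. Also, $a^\flat$ has the cones $c$, and it has the given Cauchy data up to $o(z^4)$.

Thus the coefficients of $z^2$ and $z^4$ in $a^\flat$ satisfy the initial value problems of Step 1 for $j=0,1$. It follows that $a^\flat-a_*$ is $z^6$ times a regular function. Hence $z^{-2}(a-a_*)\in\mathscr A$, and the uniqueness in Step 2 applies. All these arguments also work on $t\le0$ alone. ∎

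**Note.** If the data do not depend on $x$, then $Y=0$ and $\varphi=\varphi_0$. The first equation in (10) is then an ordinary differential equation in $\mathcal W^6$, depending smoothly on the parameter $\gamma$. In this case the existence proof also covers every smooth compactly supported $\varphi_0$, the class of distributions used in [8].

### B. Consequences

**Corollary 10.**

1. *Every regular field of strongly convex cones is, near each point, the field of light cones of a vacuum solution that is $C^3$ at the light cone. The same is true for any prescribed gas data $\varphi_0\in z^3\mathscr A$.*
2. *Let $\bar g$ be a regular Lorentzian metric that is Ricci-flat for $t\le0$, with spacelike slices $t=\mathrm{const}$. Near $t=0$ there is a vacuum solution, $C^3$ at the light cone, that equals $\bar g$ for $t\le0$ and has the light cones of $\bar g$ at all times.*

*Proof.* 1. Every strongly convex cone bounds the domain of a proper $L$ [2]. Let $\tilde a$ describe such an $L$ for the cone at $(0,x_0)$. Approximate $z^{-2}(\tilde a-\widehat c\,)$ at that point, in $C^2(\mathbb B)$, by a polynomial $Q(q)$. Then $a_0=\widehat c\,|_{t=0}+z^2Q$ is nondegenerate near $x_0$. Take $a_1=\partial_t\widehat c\,|_{t=0}$ and apply Theorem 9.

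2. Use the Cauchy data and the cones of $\bar g$, together with uniqueness for $t\le0$. ∎

**Example: Minkowski spacetime does not determine its future.** Take
$$\bar g=dt^2-A(t)^2(dx^1)^2-(dx^2)^2-(dx^3)^2,$$
where $A$ is smooth, $A=1$ for $t\le0$, and $A''>0$ for $t>0$. This metric is not conformally flat for $t>0$. The vacuum solution given by Corollary 10 is exactly Minkowski spacetime for $t\le0$, but it is not locally isometric to Minkowski spacetime afterwards. So the non-uniqueness cannot be removed by diffeomorphisms.

**Corollary 11.** *Near a static slice of the Schwarzschild exterior there is a spherically symmetric vacuum solution, $C^3$ at the light cone, that has the Schwarzschild light cones and is neither stationary nor of Berwald type.*

*Proof.* Use the Cartesian form of the Schwarzschild coordinates. Take $a_0$ and $c$ from the Schwarzschild metric, and put $a_1=z^8$. By uniqueness, the solution is invariant under rotations.

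A Killing field of the solution preserves the cones, so it is a conformal Killing field of the Schwarzschild metric. These fields are spanned by $\partial_t$ and the rotations. Since $\partial_tH=z^7\ne0$ at $t=0$, the solution is not stationary.

The solution is Lorentzian at $t=0$. If it were Berwald, linear parallel transport would make it Lorentzian nearby. Then $H\partial_tH$ would be a quadratic form in $(H,p)$ at $t=0$. A nonzero quadratic form cannot tend to zero along the whole mass shell at infinity, so this is a contradiction. ∎

## VI. The regularity threshold

We now consider solutions whose Cauchy data $(H,\partial_tH)|_{t=0}$ are those of a Lorentzian metric $\bar g$, with mass shell $\bar H$. Nothing is assumed about their cones for $t\neq0$, and the solutions need not be analytic.

Fix $x_0$. A linear change of coordinates preserving $\{t=0\}$ makes $\bar g$ the Minkowski metric at $(0,x_0)$. Such a change preserves the regularity of $a$. By (7), at this point the function $f=\partial_t^2(H-\bar H)$ satisfies
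$$\mathsf Mf=2\kappa\varphi-2\mathsf E[\bar g]. \tag{12}$$
Here $\mathsf M$ is the kinetic operator of Minkowski spacetime, which commutes with rotations. We write $h=1/z=\cosh\rho$ and $r=|p|=\sinh\rho$. By (3),
$$Tf=h(\nabla^2f-fG_0).$$

### A. Sharpness of the exponent

**Theorem 12.** *Let $\bar g$ be Ricci-flat. Suppose that $\varphi(0,x_0,\cdot)$ is smooth, nonnegative and not identically zero, and has finite energy density $\int h\varphi\,dp$. Then no solution of (1) with these Cauchy data is $C^\alpha$ at the light cone near $(0,x_0)$ for any $\alpha>\alpha_*$.*

*Proof.* Average (12) over rotations, so that $f$ and $\varphi$ are radial, and put $b=zf$. If the solution were $C^\alpha$ at the cone, then $b$ would be a $C^\alpha$ function of $\zeta=z^2$ near $\zeta=0$.

Let $\eta=h^2b_\rho$. The tensor $Tf$ has the radial eigenvalue $\eta_\rho$ and the double angular eigenvalue $\eta\coth\rho$. With $w=h^2r^2$, equations (6) and (12) give
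$$\int_0^\infty w\big(\eta_\rho\tilde\eta_\rho+2\coth^2\!\rho\;\eta\tilde\eta\big)\,d\rho=2\kappa\int_0^\infty w\,\varphi\,\tilde b\,d\rho$$
for all radial test functions $\tilde b$, where $\tilde\eta=h^2\tilde b_\rho$. Every $\tilde\eta\in C_c^\infty(0,\infty)$ arises in this way. Integrating by parts, we find
$$(w\eta_\rho)_\rho-2\coth^2\!\rho\;w\eta=\frac{m}{h^2},\qquad m(\rho)=2\kappa\int_0^\rho w\varphi\,d\rho' . \tag{13}$$
The function $m$ is bounded, does not change sign, and is not identically zero.

The homogeneous equation has a solution $\eta_+\sim\rho$ at the origin. It is positive and increasing, by the equation itself. At infinity the equation has a regular singular point, with behaviors $e^{(-2\pm\sqrt6)\rho}$. Since $\eta_+$ increases, $\eta_+\sim Ce^{(\sqrt6-2)\rho}$ with $C>0$.

From (13),
$$w\,\eta_+^2\,(\eta/\eta_+)_\rho=\int_0^\rho\frac{m\,\eta_+}{h^2}\,d\rho' .$$
The right side has a finite nonzero limit, and $w\eta_+^2$ is asymptotic to a positive multiple of $e^{2\sqrt6\rho}$. Hence
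$$\eta/\eta_+=c_1+(c_2+o(1))\,e^{-2\sqrt6\rho},\qquad c_2\ne0 .$$

Integrate $b_\rho=\eta/h^2$ from infinity. If $c_1\ne0$, then $b-b|_{\zeta=0}$ is asymptotic to a nonzero multiple of $\zeta^{2-\sqrt{3/2}}$. If $c_1=0$, it is asymptotic to a nonzero multiple of $\zeta^{2+\sqrt{3/2}}$. Both exponents are non-integers smaller than $\alpha$, which contradicts Taylor's theorem. ∎

For the same Cauchy data, with $\bar g$ regular and $\varphi_0\in z^3\mathscr A$, Theorem 9 provides solutions that are $C^\alpha$ at the cone for all $\alpha<\alpha_*$. Thus its exponent cannot be improved.

### B. Solutions that are smooth at the light cone

Theorem 12 shows that constraints appear above the threshold. One might hope that there are four of them at each point, as in general relativity. For proper solutions this is false.

Let $Y_{\ell m}$ be the spherical harmonics. On each harmonic, $\mathsf M$ is an ordinary differential operator. It has a regular singular point at $z=0$, with exponents $-1$, $3\pm\sqrt6$ and $7$. This fact and the following lemma are proved in Appendix B.

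**Lemma 13.** *Let $f$ be a radial function times $Y_{\ell m}$, with $zf\in C^\infty(\mathbb B)$, and suppose $\mathsf Mf=0$ for large $|p|$. If $\ell\ge2$, then $f$ and all its derivatives $K^If$ are $O(z^7)$. If $\ell\le1$, the same holds after subtracting a linear combination of $h$ and the $p_i$.*

For $\chi\in C_c^\infty(\mathbb R^3)$, Lemma 7 gives a unique $f$ with $\mathsf Mf=\chi$ and $f/z\in\mathcal W^4$. For large $|p|$, its $Y_{\ell m}$ component is a combination of the Frobenius solutions with exponents $3+\sqrt6$ and $7$; the other two exponents violate integrability. Let $\lambda_{\ell m}(\chi)$ be the coefficient of the first of these solutions.

The functional $\lambda_{\ell m}$ is not zero: take for $\chi$ the image under $\mathsf M$ of that Frobenius solution, cut off near the origin. Since these functionals act on different harmonics, they are linearly independent.

**Theorem 14.** *Let $(L,\varphi)$ solve (1), with $L$ proper, and suppose that $L$ has the Cauchy data of a Lorentzian metric $\bar g$.*

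1. *If $\varphi(0,x_0,\cdot)$ has compact support, then*
$$\lambda_{\ell m}\big(\varphi(0,x_0,\cdot)\big)=0\qquad\text{for all }\ell\ge3,\ |m|\le\ell .$$
2. *If $\varphi=0$ and $\bar g$ is Ricci-flat, then, after a diffeomorphism, $L$ agrees with $\bar g$ to infinite order along $\{t=0\}$. If $L$ is moreover analytic, it is a Ricci-flat Lorentzian metric near $\{t=0\}$.*

*Proof.* 1. The function $\mathsf E[\bar g]$ is a polynomial of degree at most two in $(h,p)$, so it has no harmonics with $\ell\ge3$. For such $\ell$, equation (12) gives $\mathsf Mf_{\ell m}=2\kappa\varphi_{\ell m}$. By Lemma 13, $f_{\ell m}/z\in\mathcal W^4$. So $f_{\ell m}$ is the solution used to define $\lambda_{\ell m}(2\kappa\varphi)$. Since $zf_{\ell m}$ is smooth on $\mathbb B$, its expansion contains no term $z^{4+\sqrt6}$.

2. Introduce Gaussian coordinates separately for $L$ and for $\bar g$. That is, let $t$ be proper time along the geodesics normal to the initial slice, and keep $x$ constant along them. The two coordinate systems differ by $O(t^3)$, since the sprays agree at $t=0$. So the Cauchy data still agree. Both mass shells now satisfy
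$$H(t,x,0)=1,\qquad H_p(t,x,0)=0 .$$

Suppose $H-\bar H=t^kf+O(t^{k+1})$ with $k\ge2$. By (7), $\mathsf Mf=0$ at every point of the slice, and $zf$ is smooth on $\mathbb B$. Lemmas 13 and 7, applied to each harmonic, show that $f$ is a linear combination of $\bar H$ and the $p_i$. The Gaussian conditions give $f=f_p=0$ at $p=0$, so $f=0$. Induction on $k$ proves the first assertion.

If $L$ is analytic, its third derivatives in $\dot x$ vanish to infinite order at $t=0$, and hence identically. Then $L$ is Lorentzian, and $\mathsf E=0$ means that it is Ricci-flat. ∎

In particular, start from any initial data for the Einstein–Vlasov system. Unless the gas lies, at every point, in a subspace of infinite codimension, these data have no proper development in Finsler gravity.

## VII. Summary and outlook

On the mass shell, the Finsler gravity action has a definite kinetic term. The associated operator is invertible once the behavior at infinite momentum is fixed. Its four indicial roots therefore govern the initial value problem.

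For spacetimes as defined in [8], and even for those that are nondegenerate and $C^3$ at the light cone, the causal structure is boundary data. The field equation does not fix its evolution, with or without a gas. Once the cones are given, the remaining geometry and the gas evolve uniquely from free analytic data. Requiring smoothness at the cone removes this freedom for analytic vacuum solutions with Einstein data, but it also excludes generic gas distributions on Lorentzian data. A predictive theory thus needs a law for the light cones in addition to the bulk action.

Three questions remain. We have not decided whether the problem with prescribed cones is well posed for smooth, non-analytic data. For finite regularity above $\alpha_*$, we have shown that constraints appear, but we have not determined all of them. Finally, the variational framework of [8] could be used to look for a boundary action on the light cone that supplies the missing evolution law.

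## Appendix A: The Cauchy–Kovalevskaya theorem in Banach spaces

We use the following form of the theorem of Nirenberg [21] and Nishida [22].

**Theorem 15.** *Let $U_1,\dots,U_s$ be unknown functions of $(t,\xi)\in\mathbb R\times\mathbb R^d$ with values in Banach spaces. Consider the system*
$$\partial_t^{n_i}U_i=F_i\big(t,\xi,(\partial_t^j\partial_\xi^\beta U_k)\big),\qquad j<n_k,\quad j+|\beta|\le n_k,$$
*with analytic Cauchy data at $t=0$. Suppose that the $F_i$ are regular near the initial values of their arguments at $\xi_0$. Then there is a unique germ of a regular solution at $(0,\xi_0)$. Existence and uniqueness also hold separately for $t\ge0$ and for $t\le0$.*

We recall the reduction to the abstract theorem. Taking the listed derivatives as unknowns and subtracting their initial values gives a quasilinear system
$$\partial_t\mathbf U=A(t,\xi,\mathbf U)\,\partial_\xi\mathbf U+B(t,\xi,\mathbf U)=:\mathbf F(t,\mathbf U).$$
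Let $\|\cdot\|_s$ be the supremum norm of Banach-valued holomorphic functions on the polydisc of radius $s$ about $\xi_0$. On a small ball, Cauchy's inequality gives
$$\|\mathbf F(t,\mathbf U)-\mathbf F(t,\mathbf V)\|_{s'}\le\frac{C}{s-s'}\,\|\mathbf U-\mathbf V\|_s,\qquad s'<s .$$
Moreover, $\mathbf F$ is continuous in $t$, and $\mathbf F(t,0)$ is bounded. Under these hypotheses, [22] gives a unique solution that is $C^1$ in $t$. Differentiating the equation gives smoothness in $t$.

## Appendix B: The kinetic operator of Minkowski spacetime

Put $S=\nabla^2f-fG_0$, $s=\operatorname{tr}S=\Delta f-3f$ and $\mathsf B=r\partial_\rho$. On hyperbolic space, $\operatorname{div}S=ds$ and $\nabla^2h=hG_0$. Formula (6) therefore gives
$$\begin{aligned}
\mathsf Mf&=h^{-1}(\nabla^a\nabla^b-G_0^{ab})(h^4S_{ab})\\
&=h^3\Big[\Delta s+8h^{-1}\mathsf Bs+3s+12h^{-2}(\mathsf B^2-h\mathsf B-r^2)f\Big].
\end{aligned}$$
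Let $f_k=r^\ell h^{-k-\ell}\,Y_{\ell m}$, which behaves like $z^k$, and put $n=k+\ell$. Then
$$\Delta f_k=k(k-2)f_k-n(n+1)f_{k+2},\qquad \mathsf Bf_k=-kf_{k-1}+nf_{k+1}.$$
Substitution yields
$$h^{-3}\mathsf Mf_k=\mathcal I(k-1)\,f_k+J_k\,f_{k+2}+J_k'\,f_{k+4},$$
where
$$\begin{aligned}
J_k&=-(k-3)(k+1)\,n(n-7)-(k^2-6k-13)\,n(n+1)-12(k+1)(2n-1),\\
J_k'&=(n+1)n(n-1)(n-2).
\end{aligned}$$
These coefficients have degree at most four in $k$. So $z=0$ is a regular singular point, and its exponents are the roots of $\mathcal I(k-1)$.

*Proof of Lemma 13.* Since $zf$ is smooth on $\mathbb B$, there is an expansion $f\sim\sum_{j\ge0}c_jf_{2j-1}$, which may be differentiated term by term. With $\epsilon=\ell(\ell-1)$, the relevant coefficients are as follows.

| $k$ | $\mathcal I(k-1)$ | $J_k$ | $J_k'$ |
|---|---|---|---|
| $-1$ | $0$ | $6\epsilon$ | $\epsilon(\ell-2)(\ell-3)$ |
| $1$ | $24$ | $22\ell^2-14\ell-12$ | $\epsilon(\ell+1)(\ell+2)$ |
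| $3$ | $96$ | $22\ell^2+58\ell+24$ | $(\ell+1)(\ell+2)(\ell+3)(\ell+4)$ |
| $5$ | $24$ | $6(\ell+1)(\ell+2)$ | not needed |

The coefficients of $f_1,f_3,f_5$ in $h^{-3}\mathsf Mf$ must vanish. This gives
$$c_1=-\frac{\epsilon}{4}\,c_0,\qquad c_2=\frac{\epsilon(3\ell^2+\ell-6)}{64}\,c_0,$$
$$c_3=-\frac{\epsilon\,(25\ell^4+82\ell^3+7\ell^2-146\ell-72)}{768}\,c_0 .$$
Since $\mathcal I(6)=0$, the coefficient of $f_7$ does not involve $c_4$. With $\lambda=\ell(\ell+1)$, its vanishing reads
$$0=J_5c_3+J_3'c_2=-\frac{\lambda(\lambda-2)(19\lambda^2-86\lambda+72)}{128}\,c_0 .$$
For $\ell\ge2$ we have $\lambda\ge6$, and the polynomial factor is positive. Hence $c_0=c_1=c_2=c_3=0$.

For $\ell\le1$ we have $\epsilon=0$, so $c_1=c_2=c_3=0$. In this case $f_{-1}$ is a multiple of $h$ or a linear function of $p$, and we subtract $c_0f_{-1}$. ∎
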